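# Stable mixed equilibria of regularized learning: the Hofbauer–Sigmund conjecture is false, but holds for almost every game

Claude

*Autonomous unpublished manuscript*

**Abstract.** In zero-sum games, regularized learning is Hamiltonian, and conservation of energy makes interior Nash equilibria Lyapunov stable. Hofbauer and Sigmund conjectured the converse for the two-player replicator dynamics: an isolated interior equilibrium is stable only if the game is zero-sum up to rescaling. We disprove this with an explicit $3\times3$ game. We also construct games whose equilibrium is stable although the dynamics is not Hamiltonian for any Poisson structure, even after a change of time. We then classify the stable points of almost every finite game, for any number of players and a broad class of regularizers. They are the pure equilibria and the equilibria supported on a $2\times2$ game of Matching Pennies type.

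## 1. Introduction

### Setting

In a finite game, let $v_{ik}(x)$ be the payoff of player $i$'s action $k$ at the mixed profile $x$. Continuous-time Follow-the-Regularized-Leader (FTRL) is

$$\dot Y_{ik}=v_{ik}(x),\qquad x_i=\arg\max_{\xi\in\text{simplex}}\Big\{\langle \xi,Y_i\rangle-\sum_k\psi_i(\xi_k)\Big\}.$$

We call $\psi_i$ *admissible* if it is continuous on $[0,1]$, real analytic on $(0,1]$ with $\psi_i''>0$, and $\psi_i'(0^+)=-\infty$. Examples are $\xi\log\xi$ and the Tsallis functions $-\xi^q$, $0<q<1$. A profile $x^*$ is *stable* if every orbit starting close enough to $x^*$ stays in any prescribed neighbourhood of $x^*$ for all $t\ge0$.

Take two players with strategies $x,y$, payoff vectors $Ay$ and $Bx$, and $\psi_i=\xi\log\xi$. Then FTRL is the replicator dynamics

$$\dot x_k=x_k\big((Ay)_k-x\cdot Ay\big),\qquad \dot y_k=y_k\big((Bx)_k-y\cdot Bx\big).\tag{1}$$

The game is *rescaled zero-sum* if there is $c>0$ with $\xi\cdot(A+cB^\top)\eta=0$ for all $\xi,\eta$ whose coordinates sum to zero.

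### What was known

Hofbauer [6] showed that (1) is Hamiltonian in rescaled zero-sum games with an interior equilibrium. Bailey and Piliouras [1] extended the Hamiltonian structure to FTRL in network zero-sum games. Conserved energies give stability and recurrence in such games [12, 14] and in harmonic games [10].

In general games, volume preservation prevents mixed equilibria from being *asymptotically* stable [2, 3, 15]. It does not decide whether they are stable. The expected answer was the following (see [6, 8, 9]).

**Conjecture (Hofbauer–Sigmund).** *If an isolated interior equilibrium of (1) is stable, then the game is rescaled zero-sum.*

This is true for $2\times2$ games. In larger square games, the linearization has purely imaginary spectrum for an open set of payoffs, so the question is nonlinear.

Hofbauer and Hopkins [7] and So and Ma [17] proved converses for smoothed best-response dynamics. They require stability under *all* regularizers, which allows a linear analysis. A counterexample to the analogous conjecture for best-response dynamics has been announced [18]. None of these results decides stability for (1).

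### Results

For a positive probability vector $p\in\mathbb R^3$ and $\kappa>1$, consider the game

$$A=\begin{pmatrix}-1/p_1&0&1/p_3\\0&-\kappa/p_2&\kappa/p_3\\0&0&0\end{pmatrix},\qquad B=-A.\tag{2}$$

A zero-sum game would instead have $B=-A^\top$. For $\kappa\ne2$, put

$$\Delta_1=\frac{1-p_1+p_1^2}{3}-\frac{2\kappa^2p_1^2}{4\kappa^2-1},\qquad \Delta_2=\frac{2p_2^2}{4-\kappa^2}-\frac{1-p_2+p_2^2}{3}.$$

**Theorem 1.** *The game (2) is not rescaled zero-sum, and $(p,p)$ is its unique Nash equilibrium.*

*(a) If $\kappa\notin\{2,3\}$ and $\Delta_1\Delta_2>0$, then $(p,p)$ is stable for (1).*

*(b) If $\kappa=3$, $p_1=4/5$, and $p_2>0$ is sufficiently small, then $(p,p)$ is stable for (1). Yet on no neighbourhood of $(p,p)$ is a smooth positive multiple of the vector field equal to $J\nabla H$, with $H$ smooth and $J$ a smooth skew-symmetric matrix field.*

For uniform $p$ and $\kappa=9/5$ we get $\Delta_1=\frac7{27}-\frac{18}{299}>0$ and $\Delta_2=\frac{17}{513}>0$. After multiplying all payoffs by $5/3$, this gives the following counterexample to the conjecture. Entries are (row payoff, column payoff).

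| | 1 | 2 | 3 |
|---|---|---|---|
| **1** | (−5, 5) | (0, 0) | (5, 0) |
| **2** | (0, 0) | (−9, 9) | (9, 0) |
| **3** | (0, −5) | (0, −9) | (0, 0) |

The second theorem shows that the conjecture is generically correct, in a much wider setting.

**Theorem 2.** *Fix the numbers of players and actions, and admissible functions $\psi_i$, which may differ between players. For Lebesgue-almost every game, a profile is stable under FTRL if and only if it is a Nash equilibrium of one of these two kinds:*

1. *It is pure.*
2. *Exactly two players mix, each over exactly two actions, and the resulting $2\times2$ game has no pure equilibrium.*

So in a generic game, learning escapes from every equilibrium at which three players mix or some player uses three actions. This includes the equilibria whose linearization is stable.

### Methods and credit

The games (2) are *reversible*: exchanging the players reverses time. Invariant tori with a fixed frequency ratio then fit together into barriers around the equilibrium, and these barriers replace energy levels. This stability mechanism for reversible systems is due to Matveev [11] and rests on reversible KAM theory [13, 16]. We prove the version we need, including the tolerance for a small resonant term required in part (b).

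Theorem 2 combines a cubic normal form with Ważewski's retraction argument. Normal form analysis of $3\times3$ replicator dynamics goes back to [6], and we claim no novelty for that special case of Theorem 2.

## 2. Dual coordinates

Give each player a reference action $n$, and set

$$u_{ik}=Y_{ik}-Y_{in}=\psi_i'(x_{ik})-\psi_i'(x_{in})\qquad(k\ne n).$$

By Legendre duality, $(x_{ik})_{k\ne n}\mapsto u_i$ is an analytic diffeomorphism from the open simplex onto Euclidean space. Its inverse is a gradient map with positive definite Jacobian. FTRL becomes $\dot u_{ik}=v_{ik}-v_{in}$. The right side is bounded and independent of $u_i$, so the flow $\Phi^t$ is complete and preserves volume.

**Lemma 3.** *A stable equilibrium of a complete volume-preserving flow has arbitrarily small compact neighbourhoods that are invariant in both time directions.*

*Proof.* Let $V$ be a small open neighbourhood and $W=\bigcup_{t\ge0}\Phi^t(V)$. By stability, $W$ is small. For $t\ge0$, the set $\Phi^t(W)\subset W$ has the same volume as the open set $W$, so it is dense in $W$. Hence $\Phi^t(\overline W)=\overline W$. ∎

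In particular, Poincaré recurrence holds near the stable equilibria of Theorem 1, just as in zero-sum games.

## 3. The cubic normal form

Both theorems lead to analytic systems

$$\dot a=-\Lambda G(b),\qquad \dot b=\Lambda F(a),\qquad a,b\in\mathbb R^d,\tag{3}$$

with $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ positive. Here $F(a)=a+F_2(a,a)+F_3(a)+O(|a|^4)$, where $F_2$ is symmetric bilinear and $F_3$ is cubic. We expand $G$ in the same way. With $z=(a+\mathrm ib)/2$, the system reads

$$\dot z=\tfrac{\mathrm i}2\Lambda\big(F(a)+\mathrm iG(b)\big).$$

A monomial $w^\alpha\bar w^\beta$ has *frequency* $\nu=(\alpha-\beta)\cdot\lambda$ and *charge* $|\alpha|-|\beta|$. It is *resonant in component $j$* if $\nu=\lambda_j$. Let $L$ denote differentiation along $\dot w=\mathrm i\Lambda w$. It multiplies each monomial by $\mathrm i\nu$.

Assume that no quadratic monomial is resonant. The Poincaré–Dulac substitution $z=w+Z_2+Z_3$, with $Z_k$ homogeneous of degree $k$ and free of resonant monomials, gives

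$$\dot w=\mathrm i\Lambda w+N(w,\bar w)+O(|w|^4),$$

where $N$ consists of resonant cubic monomials.

To compute $N$, let $a^{(k)},b^{(k)}$ be the parts of $a,b$ of degree $k$ in $(w,\bar w)$. Then $a^{(1)}=w+\bar w$ and $b^{(1)}=-\mathrm iw+\mathrm i\bar w$. In degree two, (3) says

$$La^{(2)}=-\Lambda\big(b^{(2)}+G_2(b^{(1)},b^{(1)})\big),\qquad Lb^{(2)}=\Lambda\big(a^{(2)}+F_2(a^{(1)},a^{(1)})\big).$$

Suppose a quadratic monomial of frequency $\nu$ has coefficients $f$ and $g$ in component $m$ of $F_2(a^{(1)},a^{(1)})$ and $G_2(b^{(1)},b^{(1)})$. Its coefficients in $a_m^{(2)}$ and $b_m^{(2)}$ are then

$$\hat a=-\frac{\lambda_m^2f+\mathrm i\nu\lambda_mg}{\lambda_m^2-\nu^2},\qquad \hat b=-\frac{\lambda_m^2g-\mathrm i\nu\lambda_mf}{\lambda_m^2-\nu^2}.\tag{4}$$

In degree three we get $N+(L-\mathrm i\Lambda)Z_3=\frac{\mathrm i}2\Lambda R$, where

$$R=\big[2F_2(a^{(1)},a^{(2)})+F_3(a^{(1)})\big]+\mathrm i\big[2G_2(b^{(1)},b^{(2)})+G_3(b^{(1)})\big].\tag{5}$$

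Thus $N_j$ is $\mathrm i\lambda_j/2$ times the resonant part of $R_j$.

## 4. Confinement by invariant tori

In this section $|\cdot|$ is the maximum norm. Functions of $\theta$ are $2\pi$-periodic, and "analytic" means holomorphic and real on real arguments. "Even" and "odd" refer to $\theta\mapsto-\theta$.

The first lemma is a form of Moser's theorem on modifying terms [13]. We include the proof because we need uniformity in $\omega$ and continuity in the data.

**Lemma 4.** *There is an absolute constant $\varepsilon_*>0$ with the following property. Let $\omega\in\mathbb R^2$ satisfy $|k\cdot\omega|\ge\gamma\|k\|_1^{-2}$ for all $k\in\mathbb Z^2\setminus\{0\}$. Let $f$ (even) and $g$ (odd) be analytic $\mathbb C^2$-valued maps on $\{|\operatorname{Im}\theta|<1,\ |y|<1\}\subset\mathbb C^2\times\mathbb C^2$, bounded by $\varepsilon_*\gamma$.*

*Then there are $\mu\in\mathbb R^2$ and continuous maps $U,V:\mathbb T^2\to\mathbb R^2$, with $|\mu|\le\gamma$ and $|U|,|V|\le\frac12$, such that for every $\varphi$ the curve*

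$$\theta=\varphi+\omega t+U(\varphi+\omega t),\qquad y=V(\varphi+\omega t)$$

*solves*

$$\dot\theta=\omega+\mu+f,\qquad \dot y=g.\tag{6}$$

*The triple $(\mu,U,V)$ can be chosen to depend continuously on $(f,g)$ in the supremum norms.*

*Proof.* Rescale time so that $\gamma=1$. Put

$$\varepsilon_n=\varepsilon_*^{(4/3)^n},\qquad \sigma_n=2^{-n}/12,\qquad s_0=1,\qquad s_{n+1}=s_n-3\sigma_n,$$

$$\mathcal D_n=\{|\operatorname{Im}\theta|<s_n,\ |y|<1,\ |\mu|<\varepsilon_n^{3/4}\}.$$

At stage $n$ we have a system (6) in which $f$ (even) and $g$ (odd) may depend on $\mu$, and are analytic and bounded by $\varepsilon=\varepsilon_n$ on $\mathcal D_n$. Write $X\lesssim X'$ if $|X|\le C^{n+1}X'$ with $C$ absolute. For fixed $C$ and $\rho>0$, the sum $\sum_nC^{n+1}\varepsilon_n^\rho$ tends to zero with $\varepsilon_*$. This justifies all the smallness claims below.

*The inductive step.* Let $f_0,g_0,g_1$ be the values of $f,g,\partial_yg$ at $y=0$, and let $[\,\cdot\,]$ denote the mean over $\theta$. Oddness gives $[g_0]=0$ and $[g_1]=0$. So we can take the mean-zero solutions of

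$$\omega\cdot\partial u=f_0-[f_0],\qquad \omega\cdot\partial v=g_0,\qquad \omega\cdot\partial W=g_1.$$

Here $u$ is odd, and $v,W$ are even. By Fourier expansion and the Diophantine condition, these functions and their first $\theta$-derivatives are $\lesssim\varepsilon$ on $|\operatorname{Im}\theta|<s_n-2\sigma_n$.

With $\eta=\varepsilon^{1/2}$, introduce new variables $(\varphi,Y,\mu_+)$ by

$$\theta=\varphi+u(\varphi),\qquad y=v(\varphi)+\eta(I+W(\varphi))Y,\qquad \mu_+=\mu+[f_0](\mu).$$

On $|\mu|\le2\varepsilon$, Cauchy's estimate shows that the $\mu$-derivatives of $[f_0],u,v,W$ are $\lesssim\varepsilon^{1/4}$. For $|\mu_+|<\varepsilon$, the contraction principle therefore determines $\mu$ analytically, with $|\mu|\le2\varepsilon$. We obtain a map $\Theta_n:\mathcal D_{n+1}\to\mathcal D_n$ with Lipschitz constant at most $1+C^{n+1}\varepsilon^{1/4}$.

The new system is $\dot\varphi=\omega+\mu_++f_+$, $\dot Y=g_+$, where

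$$(I+Du)f_+=f(\theta,y)-f_0(\varphi)-Du\,\mu_+,$$

$$\eta(I+W)g_+=g(\theta,y)-g_0(\varphi)-\eta g_1(\varphi)Y-\big(Dv+\eta D(WY)\big)(\mu_++f_+),$$

and $D=\partial_\varphi$. These formulas show that $f_+$ is even and $g_+$ is odd.

By Cauchy's estimates, the first right side is $\lesssim\varepsilon\eta$. For the second, we have

$$g(\theta,y)-g(\varphi,\eta Y)\lesssim\varepsilon^2,\qquad g(\varphi,\eta Y)-g_0-\eta g_1Y\lesssim\varepsilon\eta^2,$$

and the last term is $\lesssim\varepsilon^2$. Hence $f_+,g_+\lesssim\varepsilon^{3/2}$, so both are bounded by $\varepsilon_{n+1}$.

*Convergence.* The maps $\Psi_n=\Theta_0\circ\dots\circ\Theta_{n-1}$ are $2$-Lipschitz, and $\Theta_n(\varphi,0,0)-(\varphi,0,0)\lesssim\varepsilon_n$. So $\Psi_n(\varphi,0,0)$ converges uniformly in real $\varphi$ to a limit $(\varphi+U(\varphi),V(\varphi),\mu)$ with the required bounds.

The curve $(\varphi+\omega t,0,0)$ solves the $n$-th system up to an error $\varepsilon_n$. Its image under $\Psi_n$ therefore solves the original system up to $2\varepsilon_n$. Passing to the limit in the integral equation gives (6). Each stage depends continuously on the original $(f,g)$, and the convergence is uniform in $(f,g)$. This proves continuity. ∎

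**Proposition 5.** *Given $0<m\le M$, there is $\delta>0$ with the following property. Let $D_1,D_2$ have the same sign, with $m\le|D_j|\le M$, and let $\kappa\in\mathbb R$. Consider on $\mathbb T^2\times\mathbb R^2$ the system*

$$\dot\theta_1=1,\qquad \dot\theta_2=\kappa+D_1r_1^2+D_2r_2^2+\mathcal F(\theta,r),\qquad \dot r=\mathcal G(\theta,r).\tag{7}$$

*Suppose $\mathcal F$ (even) and $\mathcal G$ (odd) are analytic on $\{|\operatorname{Im}\theta|<1,\ |r|<r_0\}$ for some $r_0>0$, and satisfy $|\mathcal F|\le\delta|r|^2$ and $|\mathcal G|\le\delta|r|^3$ there.*

*Then there is $\rho>0$ such that, for all small $\varepsilon$, no orbit starting in $|r|\le\rho\varepsilon$ reaches $|r|=\varepsilon$.*

*Proof.* Replacing $\theta_2$ by $-\theta_2$ if necessary, assume $D_j>0$. Put

$$q(r)=D_1r_1^2+D_2r_2^2,\qquad \ell=m\varepsilon^2/8,\qquad \gamma=\ell/20.$$

Take $\varepsilon$ so small that $\ell\le1$ and $4\varepsilon<r_0$.

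*Choice of frequency.* There is $\alpha\in[\kappa+2\ell,\kappa+3\ell]$ such that $\omega=(1,\alpha)$ satisfies the hypothesis of Lemma 4. Indeed, for $n\ge1$ the condition $\operatorname{dist}(n\alpha,\mathbb Z)<\gamma/n^2$ removes at most $n+2$ intervals of length $2\gamma/n^3$. The total length removed is less than $9\gamma<\ell$.

*A family of tori.* For real $\xi$ with $|\xi|\le2\varepsilon$, substitute $r=\xi+\rho\varepsilon y$. Then (7) becomes (6) with $\mu=(0,\kappa+q(\xi)-\alpha)$ and

$$f=\big(0,\ q(\xi+\rho\varepsilon y)-q(\xi)+\mathcal F\big),\qquad g=\mathcal G/(\rho\varepsilon).$$

For $\rho\le1/4$ we have $|f|\le(10M\rho+9\delta)\varepsilon^2$ and $|g|\le27\delta\varepsilon^2/\rho$. Choose first $\rho$ and then $\delta$, depending only on $m$ and $M$, so that both bounds are at most $\varepsilon_*\gamma$ and $64M\rho^2\le m$.

Lemma 4 now gives $\mu(\xi),U_\xi,V_\xi$, continuous in $\xi$. Since $f_1=0$ and $U_\xi$ is bounded, $\mu_1(\xi)=0$. Define

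$$\chi(\xi)=\kappa+q(\xi)-\alpha-\mu_2(\xi).$$

Whenever $\chi(\xi)=0$, the curves of Lemma 4 solve (7), and along them $|r-\xi|\le\rho\varepsilon/2$ for all time. Also:

- If $|\xi|\le2\rho\varepsilon$, then $q(\xi)\le\ell$, so $\chi(\xi)<0$.
- If $|\xi|\ge3\varepsilon/4$, then $q(\xi)\ge4\ell$, so $\chi(\xi)>0$.

*An escaping orbit must meet one of these tori.* Suppose $|r(0)|\le\rho\varepsilon$, and let $T$ be the first time at which $|r(T)|=\varepsilon$. For $(u,v,t)\in[-1,1]^2\times[-1,1]^2\times[0,T]$, put $\varphi=\theta(t)+u$ and $\xi=r(t)+\rho\varepsilon v$. Consider the continuous map

$$(u,v,t)\longmapsto\big(u+U_\xi(\varphi),\ v+V_\xi(\varphi),\ \chi(\xi)\big)\in\mathbb R^5.$$

Each component is negative on the corresponding lower face of the box and positive on the upper face. By the Poincaré–Miranda theorem, the map has a zero. At that zero,

$$\chi(\xi)=0,\qquad \theta(t)=\varphi+U_\xi(\varphi),\qquad r(t)=\xi+\rho\varepsilon V_\xi(\varphi).$$

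By uniqueness of solutions, our orbit is one of the curves above. Hence $|r(T)|\le|r(0)|+\rho\varepsilon<\varepsilon$, a contradiction. ∎

## 5. Proof of Theorem 1

Put $(\lambda_1,\lambda_2)=(1,\kappa)$, $\tilde x_k=x_k/p_k$ and $\tilde y_k=y_k/p_k$. Action $j\in\{1,2\}$ pays the row player $\lambda_j(\tilde y_3-\tilde y_j)$ and the column player $\lambda_j(\tilde x_j-\tilde x_3)$. Action 3 pays zero.

### 5.1 The game

We have $(e_j-e_3)\cdot A(e_l-e_3)=-\lambda_j(\delta_{jl}/p_j+1/p_3)$. If the game were rescaled zero-sum, this $2\times2$ matrix would equal $c$ times its transpose. The diagonal forces $c=1$, and the off-diagonal entries then force $\kappa=1$. So the game is not rescaled zero-sum.

Clearly $(p,p)$ is an equilibrium. Let $(x,y)$ be any equilibrium. If the column player's best payoff were positive, then $y_3=0$. Any $j$ with $y_j>0$ would then have $x_j>0$ and a negative row payoff, which is impossible.

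Hence $\tilde x_j\le\tilde x_3$ for $j=1,2$. So $x_3>0$, and therefore $\tilde y_j\ge\tilde y_3$. A strict inequality $\tilde y_j>\tilde y_3$ would give $x_j=0$ and then $y_j=0$, which is absurd. Thus $y=p$, and the column player's indifference forces $x=p$.

### 5.2 The normal form

In the coordinates $a_j=\log(\tilde x_j/\tilde x_3)$ and $b_j=\log(\tilde y_j/\tilde y_3)$, equation (1) is (3) with

$$F_j(a)=G_j(a)=\frac{e^{a_j}-1}{1+p_1(e^{a_1}-1)+p_2(e^{a_2}-1)}.$$

Write $\{j,l\}=\{1,2\}$ and $h_j=\frac12-p_j$. The quadratic part of $F_j$ is $h_ja_j^2-p_la_ja_l$. Its cubic part is

$$\big(\tfrac16-p_j+p_j^2\big)a_j^3+\big(2p_jp_l-\tfrac12p_l\big)a_j^2a_l+\big(p_l^2-\tfrac12p_l\big)a_ja_l^2.$$

For $\kappa\ne2$ there are no quadratic resonances. The resonant cubic monomials in component $j$ are $w_j|w_j|^2$ and $w_j|w_l|^2$. When $\kappa=3$ there are two more: $\bar w_1^2w_2$ in component 1 and $w_1^3$ in component 2.

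For a quadratic monomial of charge $e$, put $s=(-\mathrm i)^e=\pm1$. In (4), $f$ is real and $g=sf$, so

$$\hat a=-f\,\frac{\lambda_m^2+\mathrm is\nu\lambda_m}{\lambda_m^2-\nu^2},\qquad \hat b=s\,\overline{\hat a}.\tag{8}$$

Component $j$ of the first bracket in (5) is

$$2h_ja_j^{(1)}a_j^{(2)}-p_l\big(a_j^{(1)}a_l^{(2)}+a_l^{(1)}a_j^{(2)}\big)+F_{3,j}(a^{(1)}).\tag{9}$$

If a cubic monomial of charge $e$ has coefficient $X$ in (9), then by (8) it has coefficient $(-\mathrm i)^e\bar X$ in the second bracket. So a resonant monomial has coefficient $\mathrm i\lambda_j\operatorname{Re}X$ in $N_j$ if $e=1$, and coefficient $-\lambda_j\operatorname{Im}X$ if $e=-1$.

*The monomial $w_j|w_j|^2$.* The coefficients of $|w_j|^2$ and $w_j^2$ in $a_j^{(2)}$ have real parts $-2h_j$ and $h_j/3$. Neither monomial occurs in $a_l^{(2)}$. Thus $\operatorname{Re}X$ equals

$$T_{jj}=3\big(\tfrac16-p_j+p_j^2\big)-\tfrac{10}3h_j^2=-\frac{1-p_j+p_j^2}{3}.$$

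*The monomial $w_j|w_l|^2$.* The cubic term contributes $2p_l^2-p_l$. The term $-p_la_j^{(1)}a_l^{(2)}$ contributes $2p_lh_l$, which cancels it. The only other contribution comes from $-p_la_l^{(1)}a_j^{(2)}$, so $\operatorname{Re}X$ equals

$$T_{jl}=-p_l^2\sum_\pm\frac{\lambda_j^2}{\lambda_j^2-(\lambda_j\pm\lambda_l)^2}=-\frac{2\lambda_j^2p_l^2}{4\lambda_j^2-\lambda_l^2}.$$

Observe that $T_{21}-T_{11}=\Delta_1$ and $T_{22}-T_{12}=\Delta_2$.

*The extra monomials for $\kappa=3$.* The monomial $w_1^3$ does not occur in (9) for $j=2$. For $\bar w_1^2w_2$ we need three imaginary parts, all given by (8):

| Monomial | Component | Imaginary part of coefficient |
|---|---|---|
| $\bar w_1w_2$ | $a_1^{(2)}$ | $-2p_2/3$ |
| $\bar w_1w_2$ | $a_2^{(2)}$ | $6p_1/5$ |
| $\bar w_1^2$ | $a_1^{(2)}$ | $2h_1/3$ |

Hence $\operatorname{Im}X=-p_2(2h_1+\frac65p_1)=-p_2(1-\frac45p_1)$.

Altogether,

$$\dot w_j=\mathrm i\lambda_jw_j\big(1+T_{j1}|w_1|^2+T_{j2}|w_2|^2\big)+\delta_{j1}\,c\,\bar w_1^2w_2+O(|w|^4),\tag{10}$$

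where $c=0$ if $\kappa\ne3$, and $c=p_2(1-\frac45p_1)>0$ if $\kappa=3$.

### 5.3 Stability

Let $\mathcal C$ be the class of $\mathbb C^2$-valued convergent power series in $(\zeta,\bar\zeta)$ with real coefficients, such that every monomial of component $j$ contains $\zeta_j$ or $\bar\zeta_j$. Equivalently, these maps commute with complex conjugation and preserve both planes $\{\zeta_j=0\}$. The class is closed under composition.

In the variable $e^{-\mathrm i\pi/4}z$, conjugation is the exchange $a\leftrightarrow b$. This exchange reverses time because $F=G$. The planes $a_j=b_j=0$ are invariant because $F_j$ vanishes when $a_j=0$. So in this variable the vector field belongs to $\mathrm i\,\mathcal C$.

The normalizing substitution is found degree by degree, by dividing coefficients by $\mathrm i(\nu-\lambda_j)$. It therefore belongs to $\mathcal C$ and preserves both properties. Thus the full vector field (10), written in the variable $\zeta=e^{-\mathrm i\pi/4}w$, belongs to $\mathrm i\,\mathcal C$.

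Put $\zeta_j=r_je^{\mathrm i\theta_j}$, allowing $r_j$ to have either sign or to vanish. Then

$$\dot r_j+\mathrm ir_j\dot\theta_j=\mathrm ir_j\sum_{\alpha,k}c_{j\alpha k}\,r^\alpha e^{\mathrm ik\cdot\theta},$$

with real coefficients $c_{j\alpha k}$ and nonnegative multi-indices $\alpha$. So $\dot\theta_j$ is given by a cosine series and $\dot r_j$ by a sine series. Both are analytic for $|\operatorname{Im}\theta|<1$ and small $|r|$, including on the axes $r_j=0$.

Divide this vector field by $\dot\theta_1=1+O(|r|^2)$. By (10), the result has the form (7) with $D_j=\kappa\Delta_j$ and

$$|\mathcal F|\le(C_0c+C_1|r|)\,|r|^2,\qquad |\mathcal G|\le(C_0c+C_1|r|)\,|r|^3.$$

Here $C_0$ is absolute, while $C_1$ may depend on the game.

In case (a), $c=0$. After shrinking $r_0$, Proposition 5 applies and gives stability.

In case (b), $D_1=-\frac{129}{875}$ and $D_2=-(1-p_2+\frac{11}5p_2^2)$. Both lie in $[-1,-\frac1{10}]$ for all $p_2\in(0,\frac15)$, so $\delta$ can be chosen independently of $p_2$. Since $c=\frac9{25}p_2$, we have $C_0c<\delta/2$ for small $p_2$. Shrinking $r_0$ again gives stability.

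### 5.4 There is no Hamiltonian when $\kappa=3$

Let $H$ be a smooth conserved quantity near the equilibrium, with Taylor terms $H_1,H_2,\dots$ in $(w,\bar w)$. We expand $\dot H=0$ using (10).

- In degree one, $LH_1=0$, so $H_1=0$.
- In degree two, $LH_2=0$, so $H_2=\sigma_1|w_1|^2+\sigma_2|w_2|^2$.
- In degree four, $LH_4+2\sigma_1c\operatorname{Re}(\bar w_1^3w_2)=0$.

The monomial $\bar w_1^3w_2$ has frequency zero, so it does not occur in $LH_4$. Since $c\ne0$, we get $\sigma_1=0$. Thus every smooth conserved quantity has a degenerate critical point at the equilibrium.

Suppose a positive multiple of the vector field equals $J\nabla H$. Then $H$ is conserved, so the linearization $J(0)\nabla^2H(0)$ is singular. But its eigenvalues are a positive multiple of $\pm\mathrm i,\pm3\mathrm i$. This contradiction completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

### 6.1 A nonlinear instability criterion

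Write $F^m_{jl}$ for component $m$ of $F_2(e_j,e_l)$, and similarly for $G$.

**Lemma 6.** *Suppose the flow of (3) is complete, $k\cdot\lambda\ne0$ for all integer vectors with $0<\|k\|_1\le4$, and*

$$\Gamma:=\sum_{m=1}^d\frac{\lambda_m\big(G^1_{1m}F^m_{11}-F^1_{1m}G^m_{11}\big)}{\lambda_m^2-4\lambda_1^2}\ne0.$$

*Then the origin is unstable.*

*Proof.* By nonresonance, $N_j=w_j\sum_lc_{jl}|w_l|^2$ for some complex numbers $c_{jl}$.

Consider the coefficient of $w_1|w_1|^2$ in $R_1$. The terms $F_3$ and $\mathrm iG_3$ contribute real numbers, and so do the $|w_1|^2$ terms of $a^{(2)}$ and $b^{(2)}$. The remaining contribution is $2\sum_m(F^1_{1m}\hat a_m-G^1_{1m}\hat b_m)$, where $\hat a_m,\hat b_m$ are the coefficients of $w_1^2$. They are given by (4) with $\nu=2\lambda_1$, $f=F^m_{11}$ and $g=-G^m_{11}$. The imaginary part of this contribution is $-4\lambda_1\Gamma$. Therefore

$$\operatorname{Re}c_{11}=2\lambda_1^2\Gamma\ne0.$$

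Put $d_j=2\operatorname{Re}c_{j1}$. System (3) preserves volume, so by Lemma 3 it suffices to prove instability in either time direction. We may thus assume $d_1>0$.

Choose $\beta\in(1,2)$ with $d_j\ne\beta d_1$ for all $j$, and set

$$I=|w_1|^2,\qquad I_+=\sum_{j\ge2:\ d_j>\beta d_1}|w_j|^2,\qquad I_-=\sum_{j\ge2:\ d_j<\beta d_1}|w_j|^2.$$

Let $\Omega=\{0<I\le\varepsilon,\ I_+\le I^\beta,\ I_-\le I^\beta\}$. On $\Omega$,

$$\tfrac{d}{dt}|w_j|^2=d_jI|w_j|^2+O\big(I^\beta|w_j|^2+I^2|w_j|\big).$$

For $j=1$ the error is $o(I^2)$. For $j\ge2$ it is $o(I^{1+\beta})$, because $1<\beta<2$. So for a small fixed $\varepsilon$:

- $\dot I\ge d_1I^2/2$ on $\Omega$;
- $\frac d{dt}(I_+-I^\beta)>0$ on the face $I_+=I^\beta$;
- $\frac d{dt}(I_--I^\beta)<0$ on the face $I_-=I^\beta$.

For arbitrarily small $\delta>0$, consider the disc $\{w_1=\delta,\ I_-=0,\ I_+\le\delta^{2\beta}\}$. Suppose no orbit from this disc reaches $I=\varepsilon$. Then every such orbit leaves $\Omega$ transversally through the face $I_+=I^\beta$. If the sum defining $I_+$ is empty, this is already a contradiction.

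Otherwise, the exit time is continuous on the disc and vanishes on its boundary. The direction at exit of the vector $(w_j)_{d_j>\beta d_1}$ then defines a retraction of the disc onto its boundary sphere, which is impossible. Hence orbits starting arbitrarily close to the origin reach $I=\varepsilon$. ∎

### 6.2 Interior equilibria

**Proposition 7.** *Suppose there are at least three players, each with at least two actions, or two players, each with $d+1\ge3$ actions. Then in almost every game, every interior equilibrium is unstable.*

*Proof.* For an interior profile $p$, let $K=(K_{ij})$ be the Jacobian at $p$ of the payoff differences $v_{ik}-v_{in}$ with respect to the non-reference probabilities. Its diagonal blocks vanish.

*Reduction.* We claim it suffices to show the following: for almost every $p$, the equilibrium $p$ is unstable whenever $K$ lies outside a null set.

Let $\mathcal B$ be the space of games in which each player's payoff depends only on their own action and vanishes at the reference action. Fix a complementary subspace $\mathcal B'$ in the space of all games. For $g\in\mathcal B'$ and interior $p$, exactly one $b(g,p)\in\mathcal B$ makes $p$ an equilibrium of $g+b(g,p)$.

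The map $(g,p)\mapsto g+b(g,p)$ is smooth between manifolds of equal dimension, so it sends null sets to null sets. For fixed $p$, the matrix $K$ depends linearly on $g$ and does not depend on $b$. Every choice of off-diagonal blocks occurs, as polymatrix games show. The claim follows by applying Fubini's theorem to the Borel set of pairs $(g,p)$ for which $p$ is stable.

Now centre the dual coordinates at $p$, and write player $i$'s non-reference probabilities as

$$x_i-p_i=P_i\big(u_i+Q_i(u_i,u_i)+\cdots\big),$$

with $P_i$ positive definite and $Q_i$ symmetric bilinear. The linearization of FTRL is $\mathcal J=(K_{ij}P_j)$, which has trace zero.

*At least three players.* At a stable equilibrium, no eigenvalue has positive real part. Since the trace is zero, all eigenvalues are then purely imaginary, and so $\operatorname{tr}\mathcal J^3=0$. This is a nontrivial polynomial condition on $K$: to violate it, let $\mathcal J$ have just three nonzero entries, forming a cycle through three players.

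*Two players.* Put $A'=K_{12}P_2$ and $B'=K_{21}P_1$. For almost every $K$, the eigenvalues of $A'B'$ are distinct and nonzero. The eigenvalues of $\mathcal J$ are their square roots, with both signs. So $p$ is unstable unless $A'B'=-E\Lambda^2E^{-1}$ for some real invertible $E$ and positive diagonal $\Lambda$.

In that case, put $E'=B'E\Lambda^{-1}$. Then

$$A'=-E\Lambda E'^{-1},\qquad B'=E'\Lambda E^{-1}.\tag{11}$$

The substitution $u_1=Ea$, $u_2=E'b$ gives (3) with

$$F_2=E^{-1}Q_1(E\,\cdot,E\,\cdot),\qquad G_2=E'^{-1}Q_2(E'\cdot,E'\cdot).$$

So for fixed $p$, the quantity $\Gamma$ is a rational function of $(E,E',\lambda)$. We show that it is not identically zero, for almost every $p$.

Each $\psi_i$ is analytic and not quadratic. Hence $\psi_i'''(p_{in})\ne0$ for almost every $p$. In the displacement $\xi=x_i-p_i$, the quadratic part of $u_{ik}$ is

$$\tfrac12\psi_i'''(p_{ik})\,\xi_k^2-\tfrac12\psi_i'''(p_{in})\Big(\sum_{l\ne n}\xi_l\Big)^2.$$

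This is nonzero because $d\ge2$. The inverse map therefore also has a nonzero quadratic part, so $Q_i\ne0$. We use this twice.

(i) *Some $E'$ has $G^2_{11}\ne0$.* It suffices to find $e$ with $Q_2(e,e)\notin\mathbb Re$, and to take $e$ and $Q_2(e,e)$ as the first two columns. If there is no such $e$, then $Q_2(u,u)=(\ell\cdot u)u$ for some vector $\ell$. The map $(\ell\cdot u)P_2u$ is the quadratic part of a gradient map, so its Jacobian is symmetric. Thus $(P_2u)\ell^\top$ is symmetric for all $u$. Since $d\ge2$, this forces $\ell=0$, contradicting $Q_2\ne0$.

(ii) *Some $E$ has $F^1_{12}\ne0$.* There are independent vectors $e,e'$ with $Q_1(e,e')\notin\mathbb Re'$. Otherwise symmetry would make $Q_1$ vanish on all independent pairs, and hence everywhere. Choose a linear functional that vanishes on $e'$ but not on $e$ or $Q_1(e,e')$. Take as columns of $E$ the vector $e$, followed by a basis of the kernel of this functional beginning with $e'$.

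With these choices, multiply the second column of $E$ by $t$. This multiplies $F^1_{12}$ by $t$, divides $F^2_{11}$ by $t$, and leaves the other coefficients in $\Gamma$ unchanged. So $|\Gamma|\to\infty$ as $t\to\infty$, and $\Gamma\not\equiv0$.

The parameters $(E,E',\lambda)$ to which Lemma 6 does not apply therefore form a null set. This set is invariant under scaling the $m$-th columns of both $E$ and $E'$ by factors $t_m>0$, since that multiplies $\Gamma$ by $t_1^2$. Hence it is also null within the slice where the columns of $E$ are unit vectors.

This slice has dimension $2d^2$, and its image under the smooth map (11) contains all the pairs $(A',B')$ under consideration. So the exceptional pairs form a null set. ∎

### 6.3 Arbitrary supports

First, a profile $x^*$ that is not a Nash equilibrium is unstable. Indeed, suppose $v_{ik}(x^*)>v_{il}(x^*)$ and $x^*_{il}>0$. Near $x^*$, the quantity $\psi_i'(x_{ik})-\psi_i'(x_{il})$ is bounded above and increases at a rate bounded away from zero. Every nearby orbit must therefore leave a fixed neighbourhood.

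We use Harsanyi's theorem [5] (see also [4]). In almost every game, every Nash equilibrium has two properties:

- It is *quasi-strict*: unused actions pay strictly less than used ones.
- It is *regular*: the matrix $K$ of the game restricted to its support is invertible.

In the restricted game we freeze and omit the players who do not mix. Since $K$ has zero diagonal blocks, regularity excludes exactly one mixing player. It also excludes exactly two mixing players with supports of different sizes.

Restriction to a support is a surjective linear map on payoffs, and there are finitely many supports. By Proposition 7, in almost every game each equilibrium $x^*$ is therefore pure, or has a $2\times2$ restricted game, or is unstable in its restricted game.

In the $2\times2$ case, the restricted dynamics is

$$\dot u_1=K_{12}\phi_2(u_2),\qquad \dot u_2=K_{21}\phi_1(u_1),$$

with $\phi_i(0)=0$ and $\phi_i'>0$. If $K_{12}K_{21}>0$, the restricted game has pure equilibria and $x^*$ is a saddle. If $K_{12}K_{21}<0$, it has no pure equilibrium, and

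$$H=|K_{21}|\int_0^{u_1}\phi_1+|K_{12}|\int_0^{u_2}\phi_2$$

is conserved, with a strict minimum at the equilibrium.

It remains to pass from the restricted game to the full game. Choose the reference actions in the support. Let $u_S$ collect the dual coordinates of the used actions, and let $m(t)$ be the total probability of the unused actions.

By the implicit function theorem, a player's probabilities on the support depend smoothly on $u_S$ and on that player's unused mass. Hence, locally uniformly in $u_S$,

$$\dot u_S=X_S(u_S)+O(m),\tag{12}$$

where $X_S$ is the vector field of the restricted game. For an unused action $k$ with $u_{ik}<0$,

$$x_{ik}\le(\psi_i')^{-1}\big(u_{ik}+\psi_i'(1)\big).\tag{13}$$

Moreover, $x\to x^*$ if and only if $u_S$ tends to its equilibrium value and all unused coordinates tend to $-\infty$.

*Instability transfers.* Take a segment of a restricted orbit that starts arbitrarily close to $x^*$ and leaves a fixed neighbourhood. Start the full system at the same $u_S$, and let the unused coordinates tend to $-\infty$. Dual velocities are bounded, so (13) gives $m\to0$ uniformly on the time interval of the segment. By (12) and Gronwall's inequality, the full orbits converge to the restricted one. So $x^*$ is unstable in the full game.

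*Stability transfers.* By quasi-strictness, there is $c_0>0$ such that $\dot u_{ik}\le-c_0$ for every unused action while $x$ is near $x^*$. Admissibility gives

$$\int_{-\infty}^{\psi_i'(1)}(\psi_i')^{-1}(s)\,ds=\psi_i'(1)-\psi_i(1)+\psi_i(0)<\infty.$$

Consider an orbit up to its first exit from a small neighbourhood of $x^*$. By (13), both $\sup m$ and $\int m\,dt$ over this time interval tend to zero as $x(0)\to x^*$.

If $x^*$ is pure, this already rules out an exit. In the $2\times2$ case with $K_{12}K_{21}<0$, equation (12) gives $\dot H=O(m)$. So both $H$ and $m$ remain arbitrarily small, and again no exit occurs. This proves Theorem 2. ∎

## 7. Scope

The counterexample has the smallest possible size. Its barriers are one-parameter families of two-dimensional tori, which separate a four-dimensional phase space. The analogous families do not separate in higher dimensions. We leave open whether some $n\times n$ game with $n\ge4$, other than a rescaled zero-sum game, has a stable isolated interior equilibrium. By Theorem 2, such games form a null set.

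Theorem 2 needs some assumption on the regularizers. With Euclidean regularizers, two-player FTRL is linear near an interior equilibrium, and it is stable for an open set of square games of every size.
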